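# Robust Policy Iteration: The Exact Error Margin in Linear Quadratic Regulation

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper determines how large an evaluation error policy iteration can tolerate in discrete-time linear quadratic regulation (LQR). Existing guarantees are either local or require an error bound that shrinks as the initial gain gets worse. For every controllable plant, we give the exact margin in closed form, in a norm weighted by the stage cost. The margin does not depend on the initial stabilizing gain. Below it, the iteration is input-to-state stable, and after at most $n$ steps, $n$ being the state dimension, it lies in a bounded set that is also independent of the initial gain. Above it, a single error can make the iteration break down. For errors equal to a small fraction $\epsilon$ of the margin, the ultimate relative suboptimality is at most $\epsilon^2+O(\epsilon^3)$, and the leading constant is optimal. Positive definiteness of the state weight is replaced by a necessary and sufficient condition. As an application, a convergence rate is derived for optimistic least-squares policy iteration.

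## Introduction

Policy iteration alternates between evaluating a control policy and replacing it by the greedy policy for that evaluation. In reinforcement learning (RL) the evaluation is computed from data, so it is never exact. On an unbounded state space, an inexact evaluation may produce a destabilizing policy, whose cost is infinite. It is therefore important to know how accurate the evaluation has to be.

Pang and Jiang (2021) studied this question for the discrete-time LQR problem by treating the iteration as a dynamical system driven by the errors. Their main theorem assumes a controllable plant and a positive definite state weight. It states that, for each stabilizing initial gain and each target accuracy, sufficiently small errors keep all gains stabilizing and let the iterates ultimately reach that accuracy. The error bound in their proof tends to zero as the cost of the initial gain grows. So does the explicit bound of Krauth, Tu, and Recht (2019). Recently, Rodríguez, Sosa, and Becerril (2026) obtained explicit constants and showed that the ultimate suboptimality is quadratic in the error, provided the iteration starts near the optimal gain. These results leave open whether one error bound serves all initial gains, and what the largest such bound is.

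We answer both questions. We first show that an inexact step is no worse than a step of value iteration, up to a factor $1/(1-\epsilon^2)$, where $\epsilon$ is a normalized size of the error (see Lemma 2). From this we deduce input-to-state stability on the whole set of stabilizing gains for all $\epsilon<1$, together with a bound that forgets the initial gain in finitely many steps (see Theorem 2). Next we bound the ultimate suboptimality for small errors (see Theorem 3). We then show that the threshold and the leading constant cannot be improved (see Theorem 4). Finally, we apply the results to a data-driven algorithm (see Theorem 5).

The answer is easiest to state for positive definite weights $S$ and $R$. Suppose the errors $\Delta G_i$ in the action-value matrices satisfy
$$-\delta\begin{bmatrix}S&0\\0&R\end{bmatrix}\le \Delta G_i\le \delta\begin{bmatrix}S&0\\0&R\end{bmatrix}.$$
For a controllable pair $(A,B)$ with Riccati solution $P^*$, the iteration is input-to-state stable if
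$$\delta<\delta_*=\sqrt{1+\lambda_{\min}(R^{-1}B^TP^*B)}.$$
If $\delta>\delta_*$, it can break down from every initial gain. In particular, any $\delta<1$ is tolerated by every controllable plant.

The preliminaries come next. They are followed by the robustness analysis, the application, three examples, related work and concluding remarks. Complete proofs are in the appendices.

### Notations

$\mathbb S^n$ is the set of real symmetric $n\times n$ matrices, with the semidefinite order. The Euclidean and spectral norms are written $\|\cdot\|_2$, the Frobenius norm $\|\cdot\|_F$, the spectral radius $\rho(\cdot)$, and the conjugate transpose $(\cdot)^H$. A matrix is stable if its spectral radius is less than one. For $X>0$, a vector $x$ and a symmetric matrix $E$, let
$$|x|_X=(x^TXx)^{1/2},\qquad \|E\|_X=\|X^{-1/2}EX^{-1/2}\|_2 .$$
Thus $\|E\|_X\le\delta$ means $-\delta X\le E\le\delta X$. We write $\xi=(x,u)$ for the column vector that stacks $x\in\mathbb R^n$ and $u\in\mathbb R^m$. The corresponding blocks of $G\in\mathbb S^{n+m}$ are $[G]_{xx}$, $[G]_{ux}$ and $[G]_{uu}$, and $[G]_u$ denotes its last $m$ rows. By convention $0^0=1$.

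## Preliminaries

Consider the system and stage cost
$$x_{k+1}=Ax_k+Bu_k,\qquad c(x,u)=x^TSx+u^TRu, \tag{1}$$
where $x_k\in\mathbb R^n$, $u_k\in\mathbb R^m$, $S\ge0$ and $R>0$. Throughout, $(A,B)$ is stabilizable. Controllability is stated where it is needed. A gain $K$ is stabilizing if $A_K=A-BK$ is stable. The aim is to minimize $\sum_k c(x_k,u_k)$ over stabilizing feedbacks $u=-Kx$.

**Assumption 1.** There are no $z\in\mathbb C$ with $|z|=1$ and $x\in\mathbb C^n\setminus\{0\}$ such that $Ax=zx$ and $Sx=0$.

This holds if $S>0$, and more generally if $(A,S^{1/2})$ is observable or detectable.

### Policy Iteration for LQR

Put $Z=[A\ \ B]$ and $L_K=[I_n\ \ {-K^T}]^T$. For $P\in\mathbb S^n$, define
$$G(P)=\begin{bmatrix}S+A^TPA-P&A^TPB\\B^TPA&R+B^TPB\end{bmatrix},\qquad \mathcal H(G,K)=L_K^TGL_K. \tag{2}$$
Let $\mathscr R(P)=R+B^TPB$. When $\mathscr R(P)>0$, let
$$\mathscr K(P)=\mathscr R(P)^{-1}B^TPA,\qquad \mathcal T(P)=S+A^TPA-A^TPB\,\mathscr K(P). \tag{3}$$
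The cost of a stabilizing gain $K$ is $x_0^TP_Kx_0$, where $P_K\ge0$ is the unique solution of $\mathcal H(G(P_K),K)=0$.

**Procedure 1 (Exact Policy Iteration).** Start from a stabilizing $K_1$. For $i=1,2,\dots$, evaluate $P_i=P_{K_i}$ and set $K_{i+1}=[G(P_i)]_{uu}^{-1}[G(P_i)]_{ux}=\mathscr K(P_i)$.

The next result is classical (Hewer 1971; Lancaster and Rodman 1995). A proof of the form we need is included in Appendix A.

**Theorem 1.** *In Procedure 1:*

(i) *Every $K_i$ is stabilizing.*

(ii) *$P_i$ decreases to a solution $P^*\ge0$ of $P=\mathcal T(P)$, and $K_i\to K^*=\mathscr K(P^*)$. Moreover $P^*\le P_K$ for every stabilizing $K$, so $P^*$ does not depend on $K_1$.*

(iii) *$K^*$ is stabilizing if and only if Assumption 1 holds. In that case $P^*=P_{K^*}$.*

We write $R^*=\mathscr R(P^*)$.

### Problem Formulation

Procedure 1 needs the matrices $G(P_i)$, whereas a learning algorithm has only estimates of them. We make no assumption on how the estimation errors arise. In particular, they may depend on the iterates.

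**Problem 1.** What is the largest error level at which the gains remain stabilizing and their costs remain bounded? Below that level, how close to $P^*$ do the cost matrices come, and how quickly?

### Notions of Input-to-State Stability and Error Margin

Consider a recursion $s_{i+1}=f(s_i,d_i)$ on a set $\mathcal S$. Let $e(s)\ge0$ measure the distance from $s$ to an equilibrium, and let a seminorm $p$ measure the inputs. The recursion *breaks down* if some $s_i$ is undefined or lies outside $\mathcal S$.

A function is of class $\mathcal K$ if it is continuous, strictly increasing and zero at zero. A function $\beta(r,k)$ is of class $\mathcal{KL}$ if it is of class $\mathcal K$ in $r$ and decreases to zero in $k$. The first definition follows Cui, Jiang, and Sontag (2024).

**Definition 1.** The recursion is *input-to-state stable (ISS) below level $d$* if there are $\beta\in\mathcal{KL}$ and a class $\mathcal K$ function $\gamma$ on $[0,d)$ with the following property. For every $s_1\in\mathcal S$ and every input with $\sup_ip(d_i)<d$, there is no breakdown and
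$$e(s_{k+1})\le\beta(e(s_1),k)+\gamma\big(\sup_ip(d_i)\big),\qquad k\ge0.$$

**Definition 2.** The *error margin* at $s_1$, with respect to $p$, is the supremum of all $d\ge0$ such that every input with $\sup_ip(d_i)<d$ causes no breakdown and keeps $e(s_i)$ bounded.

## Robustness Analysis of Policy Iteration

We use the error model of Pang and Jiang (2021).

**Procedure 2 (Inexact Policy Iteration).** Start from a stabilizing $\hat K_1$. For $i=1,2,\dots$:

1. Receive $\hat G_i=G(\tilde P_i)+\Delta G_i$, where $\tilde P_i=P_{\hat K_i}$ and $\Delta G_i\in\mathbb S^{n+m}$.
2. Set $\hat K_{i+1}=[\hat G_i]_{uu}^{-1}[\hat G_i]_{ux}$.

Here $\mathcal S$ is the set of stabilizing gains. Breakdown means that some $[\hat G_i]_{uu}$ is singular or some $\hat K_{i+1}$ is not stabilizing.

We measure the errors against a positive definite stage cost. The first lemma, proved in Appendix A, supplies one even when $S$ is singular.

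**Lemma 1.** *Assumption 1 holds if and only if $G(Y)>0$ for some $Y\in\mathbb S^n$.*

From now on Assumption 1 holds unless stated otherwise. Fix any such $Y$, and put
$$W=G(Y),\qquad V^*=P^*-Y,\qquad \Sigma=[W]_{xx}-[W]_{ux}^T[W]_{uu}^{-1}[W]_{ux}.$$
Then $V^*\ge\Sigma>0$ (see Appendix A). If $S>0$, one may take $Y=0$, so that $W=\operatorname{blkdiag}(S,R)$, $V^*=P^*$ and $\Sigma=S$.

The size of an error and the relative suboptimality are defined by
$$\mu(\Delta)=\big\|(R^*)^{-1/2}[\Delta]_uW^{-1/2}\big\|_2,\qquad \epsilon_i=\mu(\Delta G_i),\qquad e_i=\|\tilde P_i-P^*\|_{V^*}. \tag{4}$$
We also use the constants
$$\kappa=\|V^*\|_\Sigma\ge1,\qquad\theta=1-\frac1\kappa,\qquad\sigma=1-\frac1{2\kappa}. \tag{5}$$
The number $e_i$ controls the cost, the gain and the closed-loop poles (see Appendix A):
$$\begin{gathered}\|\tilde P_i-P^*\|_F\le e_i\|V^*\|_F,\qquad(\hat K_i-K^*)^TR^*(\hat K_i-K^*)\le e_iV^*,\\ \rho(A_{\hat K_i})^2\le1-\frac1{\kappa(1+e_i)}.\end{gathered} \tag{6}$$

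The analysis rests on two one-step estimates, proved in Appendix B. Both hold at every stabilizing gain.

**Lemma 2.** *If $\hat K_i$ is stabilizing and $\epsilon_i<1$, then $[\hat G_i]_{uu}\ge(1-\epsilon_i)R^*$, the gain $\hat K_{i+1}$ is stabilizing, and*
$$(1-\epsilon_i^2)(\tilde P_{i+1}-Y)\le\mathcal T(\tilde P_i)-Y, \tag{7}$$
$$(1-\epsilon_i^2)(1+e_{i+1})\le1+\theta e_i. \tag{8}$$

**Lemma 3.** *Under the same conditions,*
$$\sqrt{\frac{e_{i+1}}{1+e_{i+1}}}\le\epsilon_i+\sqrt\kappa\,e_i. \tag{9}$$

The idea behind Lemma 2 is to leave the update in the implicit form
$$\mathscr R(\tilde P_i)\big(\hat K_{i+1}-\mathscr K(\tilde P_i)\big)=[\Delta G_i]_uL_{\hat K_{i+1}}.$$
This shows that the loss caused by the error is at most $\epsilon_i^2$ times the stage cost of the *new* policy. That stage cost absorbs the loss, however large $\hat K_i$ and $\tilde P_i$ are.

Suppose now that $(A,B)$ is controllable. Let $\nu\le n$ be the least integer for which $[B,AB,\dots,A^{\nu-1}B]$ has rank $n$. Let $D$ be the least constant, not smaller than one, such that every $x_0$ can be steered to $x_\nu=0$ with
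$$\sum_{k=0}^{\nu-1}|(x_k,u_k)|_W^2\le D\,|x_0|_{V^*}^2.$$
It is finite because the steering inputs can be chosen linear in $x_0$. The following theorem is our main result. Its proof is in Appendix C.

**Theorem 2.** *Let $(A,B)$ be controllable, let $\hat K_1$ be any stabilizing gain, and suppose $\epsilon_i\le\epsilon<1$ for all $i$. Put $g=\epsilon^2(1-\epsilon^2)^{-\nu}$. Then:*

(i) *Every $[\hat G_i]_{uu}$ is positive definite and every $\hat K_i$ is stabilizing.*

(ii) *For all $k\ge0$, independently of $\hat K_1$,*
$$1+e_{\nu+1+k}\le\frac{D}{(1-\epsilon^2)^\nu}, \tag{10}$$
$$e_{\nu+1+k}\le(D-1)\theta^k+\max\{\nu,\kappa\}Dg. \tag{11}$$

(iii) *Procedure 2 is ISS below level $1$ with respect to $\mu$. For all $k\ge0$,*
$$e_{k+1}\le\Big(\sigma^ke_1+\frac\kappa2\sigma^{k-\nu}e_1^2\Big)+\Big(\kappa Dg+\frac\kappa2g^2\Big). \tag{12}$$

(iv) *If $\epsilon_i\to0$, then $\tilde P_i\to P^*$ and $\hat K_i\to K^*$.*

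The key step is (10). By (7), $\nu$ inexact steps can be compared with a control problem of horizon $\nu$ whose terminal cost is the old cost matrix. A trajectory that ends at the origin pays no terminal cost, so the old matrix drops out.

Since $\mu$ is bounded by a constant times the Frobenius norm, Theorem 2 and (6) contain Theorem 2 of Pang and Jiang (2021). They remove the hypothesis $S>0$. They also make both the error bound and the number of iterations needed for a given accuracy independent of $\hat K_1$.

For smaller errors, controllability is not needed and the estimates are sharper. The next theorem is also proved in Appendix C.

**Theorem 3.** *Let $(A,B)$ be stabilizable, let $\hat K_1$ be any stabilizing gain, and suppose $\epsilon_i\le\epsilon<1$ for all $i$. Then there is no breakdown, and the following hold.*

(i) *If $\kappa\epsilon^2<1$, then $\theta<1-\epsilon^2$ and, for all $k\ge0$,*
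$$e_{k+1}\le\Big(\frac\theta{1-\epsilon^2}\Big)^ke_1+\frac{\kappa\epsilon^2}{1-\kappa\epsilon^2}. \tag{13}$$

(ii) *If $\epsilon\le1/(10\kappa)$ and $i_0=1+\lceil2\kappa\ln(30\kappa(1+e_1))\rceil$, then*
$$\sqrt{e_{i_0+k}}\le2\epsilon+2^{-2^k},\qquad k\ge0, \tag{14}$$
$$\limsup_{i\to\infty}e_i\le(1+11\sqrt\kappa\,\epsilon)\,\epsilon^2. \tag{15}$$
*If $(A,B)$ is controllable, one may instead take $i_0=2\nu+1+\lceil2\kappa\ln(30\kappa D)\rceil$.*

The leading term in (15) depends neither on the dimensions nor on the conditioning of the plant.

The converse results are proved in Appendix D. For a given $\hat K_1$ and $\epsilon<1$, let $\Gamma(\epsilon)$ be the supremum of $\limsup_ie_i$ over all error sequences with $\sup_i\epsilon_i\le\epsilon$.

**Theorem 4.** *The following hold for every plant (1).*

(i) *For every stabilizing $\hat K_1$ and every $\epsilon>1$, some error sequence with a single nonzero term and $\sup_i\epsilon_i<\epsilon$ causes breakdown.*

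(ii) *For every stabilizing $\hat K_1$, $\liminf_{\epsilon\to0}\Gamma(\epsilon)/\epsilon^2\ge1/2$. If $A_{K^*}$ has a real eigenvalue, then $\Gamma(\epsilon)/\epsilon^2\to1$.*

(iii) *If $(A,B)$ is controllable and $i\le\lceil n/m\rceil$, then $\sup_{\hat K_1}e_i=\infty$, even without errors.*

(iv) *If Assumption 1 fails, then from every stabilizing $\hat K_1$ a single error of arbitrarily small Frobenius norm can cause breakdown.*

By (iii), the number of steps in (10) is optimal whenever $\nu=\lceil n/m\rceil$. This covers all controllable single-input plants and generic multi-input plants.

Theorems 2 and 4 together determine the error margin.

**Corollary 1.** *Let $(A,B)$ be controllable. At every stabilizing initial gain, the error margin of Procedure 2 equals $1$ with respect to $\mu$. With respect to $\|\cdot\|_W$, it equals*
$$\delta_*=\sqrt{\lambda_{\min}\big([W]_{uu}^{-1}R^*\big)}\ \ge1.$$
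*With respect to $\|\cdot\|_F$, it lies between $\sqrt{\lambda_{\min}(R^*)\lambda_{\min}(W)}$ and $\sqrt{2\lambda_{\min}(R^*)\lambda_{\max}(W)}$.*

Taking $Y=0$ gives the formula in the Introduction. Other choices of $Y$ are useful when the error enters through the cost matrix, as it does in Rodríguez, Sosa, and Becerril (2026).

**Corollary 2.** *Let $S>0$ and $\hat G_i=G(\tilde P_i+E_i)$, where $E_i\in\mathbb S^n$ and $\|E_i\|_S\le\delta$. For $0<t<1$, the choice $Y=tS$ gives $W>0$ and $\epsilon_i\le\delta/\sqrt t$. Consequently, from every stabilizing initial gain:*

(i) *If $(A,B)$ is controllable, Theorem 2 applies whenever $\delta<1$.*

(ii) *If $(A,B)$ is stabilizable, Theorem 3(i) applies whenever $\delta<\frac12\|P^*\|_S^{-1/2}$, and Theorem 3(ii) applies whenever $\delta\le\frac1{30}\|P^*\|_S^{-1}$.*

## Optimistic Least-Squares Policy Iteration

We apply the analysis to the optimistic least-squares policy iteration (O-LSPI) of Pang and Jiang (2021). Let $S>0$ and take $Y=S/2$. A trajectory of length $M$ is collected from
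$$x_{k+1}=Ax_k+Bu_k+Cw_k,\qquad u_k=-\hat K_1x_k+\eta_k.$$
Here $x_0$ is fixed, $\hat K_1$ is stabilizing, and all $w_k\sim\mathcal N(0,I)$ and $\eta_k\sim\mathcal N(0,\sigma_u^2I)$ are independent. The average cost of a stabilizing gain $K$ is $\operatorname{tr}(C^TP_KC)$. Since $V^*\le P^*$, the average cost of $\hat K_i$ is at most $1+e_i$ times the optimal one.

Let $z_k=(x_k,u_k,1)$ and $\tilde z_k=\operatorname{svec}(z_kz_k^T)$, where $\operatorname{svec}$ is the isometric vectorization of symmetric matrices. We keep the excitation condition of that paper.

**Assumption 2.** Under the invariant distribution of the data, $\mathbb E[\tilde z\tilde z^T]$ is invertible.

For $P\in\mathbb S^n$, let $\hat F(P)$ be the symmetric matrix $F$ of least Frobenius norm that minimizes
$$\sum_{k=0}^{M-1}\big(z_k^TFz_k-c(x_k,u_k)-x_{k+1}^TPx_{k+1}\big)^2.$$
Its leading block $\hat Q(P)\in\mathbb S^{n+m}$ estimates $Q(P)=G(0)+Z^TPZ$. In iteration $i$, O-LSPI sets $\hat P_{i,0}=0$ and computes
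$$\begin{aligned}\hat P_{i,j+1}&=\mathcal H(\hat Q(\hat P_{i,j}),\hat K_i),\qquad 0\le j<T,\\ \hat K_{i+1}&=[\hat Q(\hat P_{i,T})]_{uu}^{-1}[\hat Q(\hat P_{i,T})]_{ux}.\end{aligned}$$
Let $\omega_M\in[0,\infty]$ be the infimum of the numbers $\omega$ such that $\|\hat Q(P)-Q(P)\|_{G(0)}\le\omega\|P\|_S$ for all $P\in\mathbb S^n$.

**Theorem 5.** *Put $\Lambda=(1+\max\{1,e_1\})\|P^*\|_S$ and*
$$\epsilon=5\Lambda^2\omega_M+2\Lambda\exp(-T/\Lambda).$$
*If $\epsilon\le1/(10\kappa)$, then all gains produced by O-LSPI are stabilizing, and (14) and (15) hold.*

*Under Assumption 2, $\omega_M\to0$ almost surely and $\sqrt M\,\omega_M$ is bounded in probability as $M\to\infty$. Hence, if $T\ge\frac\Lambda2\ln M$ and $N\ge i_0+\log_2\log_2M$, then $e_N=O(1/M)$ in probability.*

The proof is in Appendix E. It shows that O-LSPI is an instance of Procedure 2 with $\epsilon_i\le\epsilon$. The result adds a rate, and explicit choices of $T$ and $N$, to Theorem 3 of Pang and Jiang (2021). The initial gain enters here because the regression error grows with the matrix being evaluated.

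## Examples

All three examples use $Y=0$ and can be checked by hand.

**A benchmark.** Krauth, Tu, and Recht (2019) and Pang and Jiang (2021) use
$$A=\begin{bmatrix}0.95&0.01&0\\0.01&0.95&0.01\\0&0.01&0.95\end{bmatrix},\quad B=\begin{bmatrix}1&0.1\\0&0.1\\0&0.1\end{bmatrix},\quad S=I_3,\quad R=I_2.$$
The pair is controllable, and $\|\cdot\|_W$ is the spectral norm. We have $I\le P^*\le(I-A^2)^{-1}\le14.2\,I$ and $0<\lambda_{\min}(B^TB)<0.0198$. Hence $1<\delta_*<1.14$, and the Frobenius margin lies between $1$ and $1.61$ at every stabilizing initial gain. For comparison, the threshold formula in Appendix D of Pang and Jiang (2021) evaluates to less than $10^{-6}$ at $\hat K_1=0$.

**Equality in (10).** Let $A=0$ and $B=S=R=1$. Then $P^*=1$, $R^*=2$, $\nu=D=1$ and $P_K=(1+K^2)/(1-K^2)$. Take $\hat K_1=0$ and $[\Delta G_1]_u=[\epsilon\sqrt{2-\epsilon^2},\ -\epsilon^2]$. Then $\epsilon_1=\epsilon$, $\hat K_2=\epsilon/\sqrt{2-\epsilon^2}$ and $\tilde P_2=1/(1-\epsilon^2)$. So (7), (8) and (10) are attained for every $\epsilon<1$.

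**Controllability is needed in Theorem 2.** Let $A=\operatorname{diag}(0,0.9)$, $B=[1,0]^T$, $S=I_2$ and $R=1$. This pair is stabilizable, and $R^*=2$. Every gain $K=[-1/2,\ h]$ is stabilizing, and its Lyapunov equation gives
$$(P_K)_{11}=\tfrac53,\qquad(P_K)_{12}=-\tfrac{80}{33}h,\qquad[G(P_K)]_u=\big[0,\ -\tfrac{24}{11}h,\ \tfrac83\big].$$
The constant error $[\Delta G_i]_u=[-1,\ 0,\ -2/3]$ has $\epsilon_i^2=13/18<1$. It maps $K$ to $[-1/2,\ -12h/11]$. For $h\ne0$ the gains remain stabilizing, but they and their costs are unbounded.

## Related Work

The closest work is Pang and Jiang (2021), from which we take the error model, the dynamical-systems viewpoint and O-LSPI. Pang, Bian, and Jiang (2022) treat continuous time. Song, Wu, and Iannelli (2024) prove local ISS under errors in $(A,B)$. Krauth, Tu, and Recht (2019) allow any stabilizing initial gain and give finite-sample guarantees for least-squares policy iteration, with a required accuracy that depends on the initial cost. We do not claim that the order $1/M$ in Theorem 5 is new among LQR learning methods.

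Rodríguez, Sosa, and Becerril (2026) consider $S>0$ and initial gains in an explicit ball around $K^*$. They prove a one-step quadratic recursion, of which Lemma 3 is a global counterpart. They also prove upper and lower bounds of order $\delta^2$ on the ultimate cost error under cost-matrix errors of size $\delta$. The quadratic exponent is therefore known, as it is for certainty equivalence (Mania, Tu, and Recht 2019). The new points here are the exact margin, its independence of the initial gain, the fixed-time bound, the optimal leading constant and the exact condition on $S$. Their worst-case tolerance scales like $(\|P^*\|_2/\lambda_{\min}(S))^{-4}$, whereas Corollary 2(i) allows $\sup_i\|E_i\|_2<\lambda_{\min}(S)$ for controllable plants. Our exactness claims concern errors in $G$. For errors confined to the cost matrix, Corollary 2 is only a sufficient condition.

Cui, Jiang, and Sontag (2024) and Cui, Jiang, Sontag, and Braatz (2025) prove ISS with an error level independent of the initial gain for gradient, natural gradient and Newton-type methods. They consider continuous-time plants, and either flows or suitably chosen step sizes. Procedure 2 takes full steps, and the matrix it inverts is itself perturbed.

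Several of our tools are known. Measuring errors against the stage cost appears in relaxed dynamic programming (Lincoln and Rantzer 2006) and in approximate value iteration (Heydari 2014). Comparing policy iteration with value iteration is classical; see, for example, Heydari (2015). Abbasi-Yadkori, Lazić, and Szepesvári (2019) use the previous value function to certify the stability of an inexactly updated gain. The inequality $G(Y)>0$ is a strict dissipation inequality in the sense of Willems (1971). The destabilizing error in Theorem 4 combines the return-difference identity of Kalman (1964), in discrete time at frequency zero, with a construction familiar from stability radii (Hinrichsen and Pritchard 1986).

## Concluding Remarks

For controllable plants, policy iteration for discrete-time LQR has a closed-form error margin that is the same at every stabilizing initial gain. The iteration is ISS at all smaller error levels, and a bound independent of the initial gain holds after at most $n$ steps. The margin is positive exactly when no mode on the unit circle is invisible to the cost. In the unweighted Frobenius norm we have determined the margin only up to the factor $\sqrt{2\lambda_{\max}(W)/\lambda_{\min}(W)}$. We also do not know whether the exponent $\nu$ in the denominator of (10) is optimal when $\nu>1$.

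## Appendix A: Auxiliary Results

We use three standard identities. Let $\xi=(x,u)$. If $\mathscr R(P)>0$, completing the square gives
$$\begin{aligned}\xi^TG(P)\xi&=x^T(\mathcal T(P)-P)x+|u+\mathscr K(P)x|^2_{\mathscr R(P)},\\ [G(P)]_u\xi&=\mathscr R(P)(u+\mathscr K(P)x).\end{aligned} \tag{A1}$$
For all $P,P'\in\mathbb S^n$,
$$G(P)-G(P')=Z^T(P-P')Z-\operatorname{blkdiag}(P-P',0). \tag{A2}$$
Let $K$ be stabilizing and $\xi_k=L_KA_K^kx_0$. Since $\xi_k^TG(P_K)\xi_k=0$, summing (A2) along the trajectory gives
$$x_0^T(P_K-P')x_0=\sum_{k\ge0}\xi_k^TG(P')\xi_k. \tag{A3}$$

**Proof of Theorem 1.** Let $K$ be stabilizing, $P=P_K$, $K'=\mathscr K(P)$ and $E=K'-K$. Taking $u=-Kx$ in (A1) gives
$$P-\mathcal T(P)=E^T\mathscr R(P)E\ge0. \tag{A4}$$
Taking $u=-K'x$ gives $\mathcal H(G(P),K')=-E^T\mathscr R(P)E$, that is,
$$(A_{K'}^TPA_{K'}-P)+(S+K'^TRK')+E^T\mathscr R(P)E=0.$$
Suppose $A_{K'}x=zx$ with $x\ne0$ and $|z|\ge1$. All three Hermitian forms are nonnegative at $x$, so $Ex=0$. Then $A_Kx=zx$, a contradiction. This proves (i).

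By (A3), $P_{K'}\le P$. Hence $P_i$ decreases to some $P^*\ge0$, and $K_i\to K^*=\mathscr K(P^*)$. In the limit $\mathcal H(G(P^*),K^*)=0$. By (A1), $\mathcal T(P^*)=P^*$ and
$$\xi^TG(P^*)\xi=|u+K^*x|_{R^*}^2. \tag{A5}$$
Now (A3) gives $P_K\ge P^*$ for every stabilizing $K$. This proves (ii).

By continuity, $\rho(A_{K^*})\le1$. If $A_{K^*}x=zx$ with $|z|=1$, then $x^H(S+K^{*T}RK^*)x=0$. So $Sx=0$, $K^*x=0$ and $Ax=zx$. Conversely, suppose $Ax=zx$, $|z|=1$ and $Sx=0$. Then
$$(x,0)^HG(P)(x,0)=0\quad\text{for all }P\in\mathbb S^n. \tag{A6}$$
By (A5), $K^*x=0$, so $A_{K^*}x=zx$. This proves (iii). ∎

**Proof of Lemma 1.** If Assumption 1 fails, (A6) rules out $G(Y)>0$.

Suppose it holds. Then no unobservable eigenvalue of $(A,S)$ lies on the unit circle. By pole placement on the observable part, there is a real $H$ such that $F=A-HS$ has no eigenvalue on the unit circle. In suitable real coordinates, $F=\operatorname{blkdiag}(F_1,F_2)$ with $F_1$ and $F_2^{-1}$ stable. In these coordinates
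$$X=\operatorname{blkdiag}\Big(-\sum_{k\ge0}(F_1^k)^TF_1^k,\ \sum_{k\ge1}(F_2^{-k})^TF_2^{-k}\Big)$$
satisfies $F^TXF-X=I$. Transforming back gives a symmetric $X$ with $F^TXF-X>0$.

The kernel of $G(0)\ge0$ consists of the vectors $(x,0)$ with $Sx=0$. For these $Ax=Fx$, so $G(X)-G(0)$ is positive definite on that kernel. Its quadratic form is then positive on a neighbourhood of the kernel in the unit sphere. Outside that neighbourhood, the form of $G(0)$ is bounded away from zero. Thus $G(tX)=G(0)+t(G(X)-G(0))>0$ for small $t>0$. ∎

**Proof of $V^*\ge\Sigma>0$ and of (6).** As a Schur complement of $W>0$, the matrix $\Sigma$ is positive definite and satisfies $|\xi|_W\ge|x|_\Sigma$. Let $K$ be stabilizing and $V=P_K-Y$. By (A2),
$$V-A_K^TVA_K=\mathcal H(W,K)\ge\Sigma.$$
So $V\ge\Sigma$, and in particular $V^*\ge\Sigma$. With $e=\|P_K-P^*\|_{V^*}$ we have $V\le\kappa(1+e)\Sigma$, and hence
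$$A_K^TVA_K\le\Big(1-\frac1{\kappa(1+e)}\Big)V. \tag{A7}$$
This gives the third inequality in (6). The first follows from $0\le P_K-P^*\le eV^*$. The second follows from (A5) by keeping only the term $k=0$ in (A3) with $P'=P^*$. ∎

We also record that
$$\mathscr R(P_K)=[W]_{uu}+B^TVB\ \ge\ R^*=[W]_{uu}+B^TV^*B. \tag{A8}$$

## Appendix B: Proofs of Lemmas 2 and 3

Write $P=\tilde P_i$ and $\Delta=\Delta G_i$. By (4),
$$|[\Delta]_u\xi|_{(R^*)^{-1}}\le\epsilon_i|\xi|_W\quad\text{for all }\xi. \tag{B1}$$

**Proof of Lemma 2.** Take $\xi=(0,u)$. By the Cauchy–Schwarz inequality, (B1) and (A8),
$$|u^T[\Delta]_{uu}u|\le\epsilon_i|u|_{R^*}|u|_{[W]_{uu}}\le\epsilon_i|u|_{R^*}^2.$$
Therefore $[\hat G_i]_{uu}\ge(1-\epsilon_i)R^*>0$, and $K'=\hat K_{i+1}$ is well defined.

Put $V=P-Y$ and $U=\mathcal T(P)-Y$. Combining (A1) with (A2) for $P'=Y$ gives, for all $\xi$,
$$|\xi|_W^2+|Z\xi|_V^2=x^TUx+|u+\mathscr K(P)x|^2_{\mathscr R(P)}. \tag{B2}$$
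The choice $u=-\mathscr K(P)x$ shows that $U\ge\Sigma>0$. By (A4), $U\le V$.

Now let $\xi=L_{K'}x$. The update rule says that $[\hat G_i]_u\xi=0$. By (A1), this means
$$\mathscr R(P)(u+\mathscr K(P)x)=-[\Delta]_u\xi.$$
So the last term of (B2) equals $|[\Delta]_u\xi|^2_{\mathscr R(P)^{-1}}$. By (A8) and (B1), it is at most $\epsilon_i^2|\xi|_W^2$. Since $Z\xi=A_{K'}x$ and $U\le V$, we obtain
$$(1-\epsilon_i^2)\mathcal H(W,K')+A_{K'}^TUA_{K'}\le U. \tag{B3}$$
Both $U$ and $\mathcal H(W,K')$ are positive definite, so $K'$ is stabilizing by Lyapunov's theorem. Summing (B3) along a trajectory of $A_{K'}$ and using (A3) with $P'=Y$ gives (7).

Finally, (A1) with $u=-K^*x$ and (A7) with $K=K^*$ give
$$\mathcal T(P)\le S+K^{*T}RK^*+A_{K^*}^TPA_{K^*}=P^*+A_{K^*}^T(P-P^*)A_{K^*}\le P^*+\theta e_iV^*.$$
Thus $U\le(1+\theta e_i)V^*$. Since $\|\tilde P_{i+1}-Y\|_{V^*}=1+e_{i+1}$, (8) follows from (7). ∎

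**Proof of Lemma 3.** Let $\xi_k=(x_k,u_k)$ be the trajectory under $\hat K_{i+1}$ from $x_0$, and put $v_k=u_k+K^*x_k$. By (A1) and (A2), the equation $[\hat G_i]_u\xi_k=0$ reads
$$R^*v_k=-[\Delta]_u\xi_k-B^T(P-P^*)x_{k+1}.$$
By (A8), $\|(R^*)^{-1/2}B^T(V^*)^{1/2}\|_2\le1$. Also $|x_{k+1}|_{V^*}\le\sqrt\kappa\,|\xi_{k+1}|_W$. Together with (B1), this gives
$$|v_k|_{R^*}\le\epsilon_i|\xi_k|_W+\sqrt\kappa\,e_i|\xi_{k+1}|_W.$$
By (A3) and (A5),
$$\sum_k|v_k|_{R^*}^2=x_0^T(\tilde P_{i+1}-P^*)x_0,\qquad\sum_k|\xi_k|_W^2=x_0^T(\tilde P_{i+1}-Y)x_0.$$
The triangle inequality in $\ell^2$ therefore yields
$$\tilde P_{i+1}-P^*\le(\epsilon_i+\sqrt\kappa\,e_i)^2(\tilde P_{i+1}-Y).$$
Taking $\|\cdot\|_{V^*}$ on both sides proves (9). ∎

## Appendix C: Proofs of Theorems 2 and 3

In both theorems, Lemma 2 and induction show that there is no breakdown, and that (7)–(9) hold for every $i$.

**Proof of Theorem 2.** Part (i) follows from Lemma 2.

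(ii) Put $V_i=\tilde P_i-Y$. By (7) and (B2), for every $\xi=(x,u)$,
$$(1-\epsilon^2)|x|^2_{V_{i+1}}\le|\xi|_W^2+|Z\xi|^2_{V_i}.$$
Given $x_0$, take the trajectory $\xi_0,\dots,\xi_{\nu-1}$ from the definition of $D$. Apply the last inequality to $\xi_k$ with index $i+\nu-1-k$, multiply by $(1-\epsilon^2)^{\nu-1-k}$, and sum over $k$. The sum telescopes and $x_\nu=0$, so
$$(1-\epsilon^2)^\nu|x_0|^2_{V_{i+\nu}}\le\sum_{k=0}^{\nu-1}(1-\epsilon^2)^{\nu-1-k}|\xi_k|_W^2\le D|x_0|^2_{V^*}.$$
This holds for all $i\ge1$, which proves (10).

Rewrite (8) as
$$e_{i+1}\le\theta e_i+\epsilon_i^2(1+e_{i+1}). \tag{C1}$$
For $i\ge\nu$, the last term is at most $Dg$ by (10). Hence
$$e_{\nu+1+k}\le\theta^ke_{\nu+1}+(1-\theta^k)\kappa Dg.$$
Since $1-(1-\epsilon^2)^\nu\le\nu\epsilon^2$, (10) also gives $e_{\nu+1}\le D-1+\nu Dg$. This proves (11).

(iii) For $i<\nu$, (8) gives $1+e_{i+1}\le(1+e_1)(1-\epsilon^2)^{-i}$. So the last term of (C1) is then at most $(D+e_1)g$. Unrolling (C1) gives
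$$e_{k+1}\le\theta^ke_1+\kappa Dg+ge_1\sum_{i=1}^{\min\{k,\nu-1\}}\theta^{k-i}.$$
Let $l=\max\{k-\nu,0\}$. The sum is at most $\kappa\theta^l$, and
$$ge_1\theta^l\le\tfrac12g^2+\tfrac12\theta^{2l}e_1^2\le\tfrac12g^2+\tfrac12\sigma^{k-\nu}e_1^2.$$
Since $\theta\le\sigma$, (12) follows. Its first bracket is of class $\mathcal{KL}$ in $(e_1,k)$. Its second is of class $\mathcal K$ in $\epsilon\in[0,1)$.

(iv) The sequence $e_i$ is bounded. If $\epsilon_i\to0$, (C1) gives $\limsup e_i\le\theta\limsup e_i$. Hence $e_i\to0$, and (6) completes the proof. ∎

**Proof of Theorem 3.** (i) By (8), $e_{i+1}\le(\theta e_i+\epsilon^2)/(1-\epsilon^2)$. Unrolling this recursion gives (13).

(ii) Here $1-\epsilon^2\ge\sigma$ and $\theta\le\sigma^2$. Hence
$$\frac\theta{1-\epsilon^2}\le\sigma\le\exp\Big(-\frac1{2\kappa}\Big),\qquad\frac{\kappa\epsilon^2}{1-\kappa\epsilon^2}\le\frac1{99\kappa}.$$
By (13), $e_i\le\sigma^{i-1}e_1+1/(99\kappa)$. In the controllable case, (10) gives $e_{\nu+1}\le D\sigma^{-\nu}$. Applying (13) from index $\nu+1$ then gives $e_i\le D\sigma^{i-2\nu-1}+1/(99\kappa)$ for $i>\nu$. With either choice of $i_0$,
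$$e_i\le\frac1{30\kappa}+\frac1{99\kappa}\le\frac1{20\kappa},\qquad i\ge i_0.$$

Put $r_k=\sqrt{\kappa e_{i_0+k}}$, $s=\sqrt\kappa\,\epsilon\le1/10$ and $\lambda=1.025\ge\sqrt{21/20}$. By (9),
$$r_{k+1}\le\lambda(s+r_k^2).$$
Let $t_k=2^{-2^k}/(2\lambda)$, so that $t_{k+1}=2\lambda t_k^2$. We claim that $r_k\le2s+t_k$. This holds for $k=0$ because $r_0\le1/\sqrt{20}<t_0$. If it holds for $k$, then
$$r_{k+1}\le\lambda(s+8s^2+2t_k^2)\le1.8\lambda s+t_{k+1}\le2s+t_{k+1}.$$
This proves the claim, and with it (14). In particular $\limsup e_i\le4\epsilon^2$. Using this bound in (9) gives
$$\limsup_{i\to\infty}e_i\le(1+4\epsilon^2)(\epsilon+4\sqrt\kappa\,\epsilon^2)^2\le(1+4s^2)(1+4s)^2\epsilon^2\le(1+11s)\epsilon^2.$$
The last step uses $s\le1/10$. This is (15). ∎

## Appendix D: Proofs of Theorem 4 and Corollaries 1 and 2

Define $\delta_*$ as in Corollary 1. By (A8), $\delta_*\ge1$. Since $\|(R^*)^{-1/2}[0\ \ I_m]W^{1/2}\|_2=1/\delta_*$, we have
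$$\mu(\Delta)\le\frac{\|\Delta\|_W}{\delta_*},\qquad\mu(\Delta)\le\frac{\|\Delta\|_F}{\sqrt{\lambda_{\min}(R^*)\lambda_{\min}(W)}}, \tag{D1}$$
where the second inequality is immediate from (4).

For unit vectors $a$ and $b$, there is a symmetric matrix $J(a,b)$ of rank at most two with $\|J(a,b)\|_2=1$ and $J(a,b)a=-b$. If $a=-b$, take $aa^T$. Otherwise take the reflection in $(a+b)^\perp$ on $\operatorname{span}\{a,b\}$, and zero on the orthogonal complement of that span.

**Lemma 4.** *Let $v$ satisfy $R^*v=\delta_*^2[W]_{uu}v$ and $|v|_{R^*}=1$. For every $\xi$ with $|\xi|_W=1$, there is $\Delta\in\mathbb S^{n+m}$ with*
$$[\Delta]_u\xi=-R^*v,\qquad\|\Delta\|_W=\delta_*,\qquad\mu(\Delta)=1.$$

**Proof.** The vectors $a=W^{1/2}\xi$ and $b=\delta_*W^{1/2}(0,v)$ have unit length. Put $\Delta=\delta_*W^{1/2}J(a,b)W^{1/2}$. Then $\|\Delta\|_W=\delta_*$ and $\Delta\xi=-\delta_*^2W(0,v)$, so $[\Delta]_u\xi=-R^*v$. This identity gives $\mu(\Delta)\ge1$, and (D1) gives $\mu(\Delta)\le1$. ∎

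**Lemma 5.** *Let $|v|_{R^*}=1$, $x=(I-A_{K^*})^{-1}Bv$ and $\xi_v=(x,\,v-K^*x)$. Then $|\xi_v|_W=1$. Suppose $\Delta\in\mathbb S^{n+m}$ satisfies $[\Delta]_u\xi_v=-R^*v$. Then, from every stabilizing $\hat K_1$, breakdown can be caused by a single error arbitrarily close to $\Delta$.*

**Proof.** We have $Z\xi_v=A_{K^*}x+Bv=x$. So (A2) and (A5) give $|\xi_v|_W^2=\xi_v^TG(P^*)\xi_v=1$.

By (A1), the matrix $\hat G=G(P^*)+\Delta$ satisfies $[\hat G]_u\xi_v=0$. Either $[\hat G]_{uu}$ is singular, or $K=[\hat G]_{uu}^{-1}[\hat G]_{ux}$ satisfies $\xi_v=L_Kx$. In the second case $x\ne0$ and $A_Kx=Z\xi_v=x$, so $K$ is not stabilizing.

Now run $i-1$ exact steps and take $\Delta G_i=\Delta+G(P^*)-G(\tilde P_i)$. Then $\hat G_i=\hat G$, so the procedure breaks down. By Theorem 1, this error tends to $\Delta$ as $i\to\infty$. ∎

**Proof of Theorem 4.** (i) Apply Lemma 4 with $\xi=\xi_v$, and then Lemma 5.

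(ii) The matrix $A_{K^*}$ has a real invariant subspace of dimension $d\in\{1,2\}$. Take $d=1$ if it has a real eigenvalue. Choose $x_0$ in this subspace with $|x_0|_{V^*}=1$, and put $y_k=W^{1/2}L_{K^*}A_{K^*}^kx_0$. By (A3), the matrix $\sum_ky_ky_k^T$ has trace one, and its rank is at most $d$. So some unit vector $a$ satisfies $\sum_k(a^Ty_k)^2\ge1/d$.

Take $\Delta$ from Lemma 4 with $\xi=W^{-1/2}a$, and put $\Theta=(R^*)^{-1/2}[\Delta]_uW^{-1/2}$. Then $\|\Theta\|_2=\|\Theta a\|_2=1$, so $\Theta^T\Theta\ge aa^T$.

For $\epsilon<1$, let $K_\epsilon$ be the gain obtained from $K^*$ by one step with error $\epsilon\Delta$. It is stabilizing by Lemma 2, and $K_\epsilon\to K^*$ as $\epsilon\to0$. Along its trajectory $\xi_k^\epsilon=(x_k,u_k)$ from $x_0$, we have $R^*(u_k+K^*x_k)=-\epsilon[\Delta]_u\xi_k^\epsilon$. By (A3) and (A5),
$$\|P_{K_\epsilon}-P^*\|_{V^*}\ge x_0^T(P_{K_\epsilon}-P^*)x_0=\epsilon^2\sum_k\|\Theta W^{1/2}\xi_k^\epsilon\|_2^2.$$
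Solutions of stable Lyapunov equations depend continuously on their data. So the sum tends to $\sum_k\|\Theta y_k\|_2^2\ge1/d$ as $\epsilon\to0$.

Starting from any $\hat K_1$, do the following for $j=1,2,\dots$. Run exact steps until $\|\tilde P_i-P^*\|_F<1/j$, and then take one step with error $\epsilon\Delta$. The gains produced by the inexact steps converge to $K_\epsilon$. Hence $\Gamma(\epsilon)\ge\|P_{K_\epsilon}-P^*\|_{V^*}$, and $\liminf_{\epsilon\to0}\Gamma(\epsilon)/\epsilon^2\ge1/d$. For $d=1$, (15) supplies the matching upper bound.

(iii) Let $K$ be stabilizing, $P=P_K$, $V=P-Y$, $K'=\mathscr K(P)$ and $E=K'-K$. Appendix B showed that $\mathcal T(P)>Y$. So (A4), (A7) and (A8) give
$$E^T\mathscr R(P)E\le V,\qquad A_K^TVA_K\le V,\qquad B^TVB\le\mathscr R(P).$$
For real $z>1$, the matrix $E(zI-A_K)^{-1}B$ is similar to
$$\big(\mathscr R(P)^{1/2}EV^{-1/2}\big)\big(zI-V^{1/2}A_KV^{-1/2}\big)^{-1}\big(V^{1/2}B\mathscr R(P)^{-1/2}\big),$$
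whose spectral norm is at most $1/(z-1)$. Therefore
$$\frac{|\det(zI-A_{K'})|}{|\det(zI-A_K)|}=\big|\det\big(I_m+E(zI-A_K)^{-1}B\big)\big|\le\Big(\frac z{z-1}\Big)^m.$$
For $0<h<1$, use pole placement to choose $\hat K_1$ with all closed-loop eigenvalues equal to $1-h$. With $z=1+h$, the exact iterates satisfy
$$\big(1-\rho(A_{\hat K_i})\big)^n\le|\det(zI-A_{\hat K_i})|\le(2h)^n(2/h)^{m(i-1)}.$$
If $i\le\lceil n/m\rceil$, then $m(i-1)<n$, and the right side tends to zero with $h$. Thus $\rho(A_{\hat K_i})\to1$, and $e_i\to\infty$ by (6).

(iv) Run $i-1$ exact steps and take $\Delta G_i=G(P^*)-G(\tilde P_i)$. By Theorem 1, this error tends to zero as $i\to\infty$, and $\hat K_{i+1}=K^*$ is not stabilizing. ∎

**Proof of Corollary 1.** The three lower bounds follow from Theorem 2 and (D1). The upper bounds for $\mu$ and $\|\cdot\|_W$ follow from Lemmas 4 and 5.

For the Frobenius norm, let $v$ be an eigenvector of $R^*$ for $\lambda=\lambda_{\min}(R^*)$, with $|v|_{R^*}=1$. Then $\|R^*v\|_2=\sqrt\lambda$ and $\|\xi_v\|_2\ge\lambda_{\max}(W)^{-1/2}$. The matrix
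$$\Delta=\frac{\sqrt\lambda}{\|\xi_v\|_2}\,J\Big(\frac{\xi_v}{\|\xi_v\|_2},\frac{(0,R^*v)}{\sqrt\lambda}\Big)$$
satisfies $[\Delta]_u\xi_v=-R^*v$ and $\|\Delta\|_F\le\sqrt{2\lambda\,\lambda_{\max}(W)}$. Lemma 5 completes the proof. ∎

**Proof of Corollary 2.** For $Y=tS$,
$$W=\operatorname{blkdiag}((1-t)S,R)+tZ^TSZ>0.$$
So $\|S^{1/2}ZW^{-1/2}\|_2\le t^{-1/2}$. Since $P^*\ge S$, we also have $\|(R^*)^{-1/2}B^TS^{1/2}\|_2\le1$. Hence, for every $E\in\mathbb S^n$,
$$\mu(Z^TEZ)=\|(R^*)^{-1/2}B^TEZW^{-1/2}\|_2\le t^{-1/2}\|E\|_S. \tag{D2}$$
By (A2), $[\Delta G_i]_u=[Z^TE_iZ]_u$, so $\epsilon_i\le\delta/\sqrt t$. For (i), take $\delta^2<t<1$. For (ii), take $t=1/2$. Then $\epsilon_i\le\sqrt2\,\delta$, and $\Sigma\ge S/2$ gives $\kappa\le2\|P^*\|_S$. The hypotheses of Theorem 3 follow. ∎

## Appendix E: Proof of Theorem 5

Put $\bar e=\max\{1,e_1\}$ and $\mathcal E(P)=\hat Q(P)-Q(P)$. Suppose $\epsilon\le1/(10\kappa)$, which implies $2\Lambda\omega_M\le1$. We show by induction on $i$ that $\hat K_i$ is stabilizing with $e_i\le\bar e$, and that step $i$ is a step of Procedure 2 with $\epsilon_i\le\epsilon$.

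Let $K=\hat K_i$ be stabilizing with $e_i\le\bar e$, and write $P=\tilde P_i$. Then $P\le(1+\bar e)P^*\le\Lambda S$, so $A_K^TPA_K\le P-S\le(1-1/\Lambda)P$. Unrolling the inner loop gives
$$\hat P_{i,j}=P-(A_K^j)^TPA_K^j+\sum_{l=0}^{j-1}(A_K^{j-1-l})^T\,\mathcal H(\mathcal E(\hat P_{i,l}),K)\,A_K^{j-1-l}.$$
Suppose $\|\hat P_{i,l}\|_S\le2\Lambda$ for all $l<j$. Then each $\mathcal H(\mathcal E(\hat P_{i,l}),K)$ lies between $\pm2\Lambda\omega_M(S+K^TRK)$, so the sum lies between $\pm2\Lambda\omega_MP$. Hence
$$\|\hat P_{i,j}\|_S\le\Lambda(1+2\Lambda\omega_M)\le2\Lambda.$$
By induction on $j$, this holds for all $j\le T$, and
$$\|\hat P_{i,T}-P\|_S\le\Lambda\exp(-T/\Lambda)+2\Lambda^2\omega_M.$$

The matrices $Q(P)$ and $G(P)$ have the same last $m$ rows. So the O-LSPI update is that of Procedure 2 with
$$\Delta G_i=Z^T(\hat P_{i,T}-P)Z+\mathcal E(\hat P_{i,T}).$$
Since $W\ge G(0)/2$ and $R^*\ge R$, we have $\mu(\cdot)\le\sqrt2\,\|\cdot\|_{G(0)}$. Together with (D2) and $\Lambda\ge2$, this gives
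$$\epsilon_i\le\sqrt2\big(\Lambda\exp(-T/\Lambda)+2\Lambda^2\omega_M+2\Lambda\omega_M\big)\le\epsilon.$$
By Lemma 2, $\hat K_{i+1}$ is stabilizing. Since $\bar e\ge1$,
$$1+\theta\bar e\le\sigma(1+\bar e)\le(1-\epsilon^2)(1+\bar e),$$
so (8) gives $e_{i+1}\le\bar e$. This closes the induction, and Theorem 3 gives (14) and (15).

It remains to bound $\omega_M$. Let $F(P)=\operatorname{blkdiag}(Q(P),\operatorname{tr}(C^TPC))$. Then
$$c(x_k,u_k)+x_{k+1}^TPx_{k+1}=z_k^TF(P)z_k+\zeta_k(P),$$
where
$$\zeta_k(P)=2(Ax_k+Bu_k)^TPCw_k+w_k^TC^TPCw_k-\operatorname{tr}(C^TPC)$$
is linear in $P$. Whenever $\Phi_M=\frac1M\sum_{k<M}\tilde z_k\tilde z_k^T$ is invertible,
$$\operatorname{svec}(\hat F(P)-F(P))=\Phi_M^{-1}\,\frac1M\sum_{k=0}^{M-1}\tilde z_k\zeta_k(P).$$

The data differ from a stationary ergodic Gaussian process by a geometrically decaying term. By the ergodic theorem and Assumption 2, $\Phi_M$ converges almost surely to an invertible matrix. For fixed $P$, the vectors $\tilde z_k\zeta_k(P)$ are martingale differences with uniformly bounded second moments. Their average therefore has mean square $O(1/M)$, and it tends to zero almost surely by the martingale strong law. Applying this to a basis of $\mathbb S^n$ proves both claims about $\omega_M$.

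Finally, $T\ge\frac\Lambda2\ln M$ gives $\exp(-T/\Lambda)\le M^{-1/2}$. So $\epsilon=O(M^{-1/2})$ in probability, and $\epsilon\le1/(10\kappa)$ with probability tending to one. On that event, (14) gives $\sqrt{e_N}\le2\epsilon+1/M$ for every $N\ge i_0+\log_2\log_2M$. ∎
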